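\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FS}{\overline{\mathcal{O}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\St}{St}

\title{Contractibility of displacement sublevel sets\\ and of train tracks for free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
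We determine the homotopy type of the set of trees that an automorphism of a free
product displaces by at most a given amount in the Lipschitz metric.

For every automorphism, reducible or not, every sublevel set of the displacement
function on the free splitting complex is empty or contractible. In outer space
itself, every sublevel set above the infimal displacement is contractible. For
general automorphisms the previous results gave connectivity, and the theorems are
new already for free groups.

It follows that the set of train tracks of an irreducible automorphism of any free
product is contractible. If the automorphism grows exponentially, the train tracks of
co-volume one form a set properly homotopy equivalent to a line.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $G=G_1*\dots*G_p*F_k$ be a free product. Let $\OO$ be its outer space, in the
sense of Guirardel and Levitt~\cite{GL1}, and let $\FS$ be the simplicial closure of
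$\OO$, that is, the relative free splitting complex. For $p=0$ the space $\OO$ is the
Outer space of Culler and Vogtmann~\cite{CV}. An automorphism $\Phi$ that permutes the
conjugacy classes of the $G_i$ has a displacement function and an infimal displacement
$$D(T)=\sup_g\frac{l_T(\Phi(g))}{l_T(g)},\qquad \lambda_\Phi=\inf_{T\in\OO}D(T).$$
This paper is about the topology of the sublevel sets of $D$.

Francaviglia and Martino~\cite{FM}, following Bestvina's metric approach~\cite{Bes} to
the train tracks of~\cite{BH}, proved that for irreducible $\Phi$ the set
$\M(\Phi)=\{T\in\OO: D(T)=\lambda_\Phi\}$ is non-empty and equals the set $TT(\Phi)$
of train tracks. They later treated arbitrary automorphisms in~\cite{FM1,FM2}.
Extending a result of Los~\cite{Los}, they showed that $\{D\le L\}\subset\OO$ is
connected for $L>\lambda_\Phi$, and that $\{\lambda_\Phi\le D\le L\}\subset\FS$ is
connected for $L\ge\lambda_\Phi$. With Syrigos~\cite{FMS} they proved that
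$\langle\Phi\rangle$ acts co-compactly on the co-volume one part of $\M(\Phi)$ when
$\Phi$ is irreducible and $\lambda_\Phi>1$.

We prove the following, with no assumption on the groups $G_i$.
\begin{enumerate}[(A)]
\item For every $\Phi$ and every $L$, the set $\{T\in\FS:D(T)\le L\}$ is empty or
contractible. It is non-empty for $L\geq\lambda_\Phi$ (Theorem~\ref{t:all}).
\item For every $\Phi$ and every $L>\lambda_\Phi$, the sets $\{T\in\OO:D(T)\le L\}$
and $\{T\in\OO:D(T)<L\}$ are contractible (Theorem~\ref{t:above}).
\item If $\Phi$ is irreducible, then $TT(\Phi)=\M(\Phi)$ is contractible
(Theorem~\ref{t:tt}). If moreover $\lambda_\Phi>1$, its co-volume one part is properly
homotopy equivalent to $\R$ (Corollary~\ref{c:line}).
\end{enumerate}
Unlike the sets studied in~\cite{FM2}, the set in (A) includes the points at infinity
that are displaced by less than $\lambda_\Phi$. One case is left open: the lowest
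level inside $\OO$, when $\Phi$ is reducible. See Remark~\ref{r:open}.

Vogtmann~\cite{V} asked whether the set of train tracks of an irreducible automorphism
of a free group is contractible. Handel and Mosher~\cite{HM} answered a version of the
question for non-geometric fully irreducible automorphisms, by showing that the axis
bundle is properly homotopy equivalent to a line. That set is built from the train
tracks of all powers of $\Phi$. They also report that a preprint of Los and
Lustig~\cite{LL} proves contractibility of a space of non-simplicial train track maps.
So for free groups (C) overlaps with these works, while for free products it appears
to be new. Statements (A) and (B) were known for the identity, where they say that the
whole space is contractible~\cite{CV,Hat,GL1,BG}. The level $L=1$ is a fixed point
set, and for such sets in $\OO$ see~\cite{KV,W,GL2}.

The proof starts from a simple remark: if the length functions of two trees satisfy
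$T\ge S\ge\Phi T/L$, then $D(S)\le L$. We produce such trees $S$ with Skora's folding
deformation~\cite{Sk,GL1}, after turning the slack of each edge into a fold. As
in~\cite{BH}, a cancellation that occurs in the $n$th iterate is brought forward by
repeated folding. For reducible $\Phi$ the sublevel sets enter the thin part, and the
main new step is to make the gain independent of how thin the trees are. We do this by
folding once at the scale of each edge, in decreasing order. The well-ordering theorem
of~\cite{FM1} then turns the uniform gain into contractibility.

\section{Free splittings and lengths}
\subsection{Trees}
Throughout, $G=G_1*\dots*G_p*F_k$, where the $G_i$ are non-trivial and $p+k\ge2$.
Let $\FS$ be the set of minimal simplicial metric $G$-trees, up to equivariant
isometry, that are not points, have finitely many orbits of edges, have trivial edge
stabilisers, and in which every $G_i$ fixes a point. The {\em vertices} of such a tree
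are its branch points and its points with non-trivial stabiliser. The latter are
called {\em non-free}. The remaining, {\em free}, vertices have finite valence. The
outer space $\OO\subset\FS$ consists of the trees whose non-trivial vertex groups are
the conjugates of the $G_i$.

We write $VT$ for the vertex set, $l_T$ for the translation length function, and
$\Ell(T)$ for the set of elliptic elements. We use the following standard facts
(see~\cite{GL1,FM1}).

The number of orbits of edges of a tree in $\FS$ is bounded by a constant $E$. The
vertex groups of $T\in\FS$ give a coarser free product decomposition of $G$. Its outer
space $\OO(T)\subset\FS$ consists of the trees with the same elliptic elements as $T$.
Let $\dim\OO(T)$ be the largest number of orbits of edges of a tree in $\OO(T)$.

Given $X,X'\in\FS$, each non-trivial vertex group $G_v$ of $X$ either fixes a unique
point $X'_v$ of $X'$, or acts co-compactly on a minimal subtree $X'_v$ of $X'$.
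Replace each non-free vertex $v$ of $X$ by a copy of $X'_v$, and re-attach the edges
equivariantly. The result is a tree of $\FS$, a {\em blow-up of $X$ along $X'$}. It
collapses onto $X$, and its set of elliptic elements is $\Ell(X)\cap\Ell(X')$. In
particular every tree of $\FS$ is a collapse of a tree of $\OO$, and
\begin{equation}\label{e:dim}
\Ell(X')\subsetneq\Ell(X)\quad\Longrightarrow\quad\dim\OO(X')>\dim\OO(X).
\end{equation}

For $T$ and $T'$ in the same outer space, let $\Lambda(T,T')$ be the supremum of
$l_{T'}(g)/l_T(g)$ over the hyperbolic elements $g$. It is finite. We need two results
of Francaviglia and Martino~\cite[Corollary 6.8, Theorems 6.11 and 9.10]{FM}, which
hold for any decomposition.
\begin{enumerate}[(L1)]
\item There is an equivariant $\Lambda(T,T')$-Lipschitz map $T\to T'$.
\item The supremum is attained by a {\em candidate} of $T$. By this we mean a
hyperbolic element whose axis has a fundamental domain that crosses each orbit of
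edges at most twice.
\end{enumerate}

\subsection{Simplices}
A tree of $\FS$ is determined by its length function~\cite{CM}, so we regard $\FS$ as
a subset of $\R^G$. We write $T\ge T'$ if $l_T\ge l_{T'}$. Varying the edge lengths of
$T$ gives an open simplicial cone $\Delta\subset\R^G$, called a {\em simplex}. Its
faces are obtained by collapsing orbits of edges, and the closed simplex
$\overline\Delta\subset\FS$ is the union of $\Delta$ and its faces. Simplices are
ordered by the face relation. Trees in a common closed simplex can be added, by adding
edge lengths.

We write $|g|_T=|g|_\Delta$ for the translation length of $g$ when all edges are given
length one. For two simplices in the same outer space, these functions agree up to a
multiplicative constant. A candidate of $T$ has $|g|_T\le2E$.

Subsets of $\FS$ carry the simplicial topology, that is, the weak topology determined
by their intersections with closed simplices. For open and for closed subsets of $\OO$
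or $\FS$, this is the subspace topology. All the subsets we prove contractible are
cones, so the results hold equally for their co-volume one slices.

A {\em PL family} $(T_\xi)_{\xi\in K}$ is a map from a compact polyhedron $K$ to $\FS$
that sends each simplex of some triangulation linearly into a closed simplex. It
{\em lies in} a set $\Sigma$ of simplices if each $T_\xi$ belongs to a member of
$\Sigma$.

\begin{Def}
A scale-invariant set $A\subset\FS$ is {\em convex} if it meets every closed simplex
in a convex set. We let $Q(A)$ be the poset of simplices that meet $A$, and $|Q(A)|$
its order complex.
\end{Def}

\begin{Lem}\label{l:nerve}
Let $A$ be convex, and choose $a_\Delta\in A\cap\Delta$ for each $\Delta\in Q(A)$. The
linear extension $\iota:|Q(A)|\to A$ of $\Delta\mapsto a_\Delta$ is a homotopy
equivalence. In particular, every map from a sphere to $A$ is homotopic in $A$ to a PL
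family, and $A$ is contractible if it is weakly contractible.
\end{Lem}
\begin{proof}
For $T\in A$, let $b_\Delta(T)$ be the measure of the set of $s>0$ such that
collapsing the edges of $T$ of length at most $s$ gives a tree in $\Delta$. This is
continuous in $T$. The simplices with $b_\Delta(T)>0$ form a chain, whose top is the
simplex of $T$. So the numbers $b_\Delta(T)$ with $\Delta\in Q(A)$, once normalised,
are the barycentric coordinates of a map $\pi:A\to|Q(A)|$.

The points $T$ and $\iota\pi(T)$ lie in the same simplex, so $\iota\pi$ is linearly
homotopic to the identity in $A$. Both $\pi\iota$ and the identity send a chain with
top $\Delta$ into the subcomplex spanned by $\Delta$ and its faces in $Q(A)$. This
subcomplex is a cone, so the two maps are homotopic by the carrier lemma.
\end{proof}

\section{The displacement function}
Fix $\Phi\in\Aut(G,\OO)$, that is, an automorphism permuting the conjugacy classes of
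the $G_i$. It acts on $\FS$ by $l_{\Phi T}(g)=l_T(\Phi g)$. For $T\in\FS$ put
$$D(T)=\inf\{c: \Phi T\le cT\}\in(0,\infty],\qquad
\lambda=\lambda_\Phi=\inf_{T\in\OO} D(T)\geq1 .$$
If $D(T)<\infty$ then $\Ell(T)\subseteq\Ell(\Phi T)$, and equality holds
by~\eqref{e:dim}, because $\OO(T)$ and $\OO(\Phi T)$ have the same dimension. In this
case we call $T$, its simplex and its outer space {\em invariant}, and
$D(T)=\Lambda(T,\Phi T)$. Every tree of $\OO$ is invariant.

For $\A=\OO$ or $\A=\FS$ we put
$$\A_{\le L}=\{T\in\A:D(T)\le L\},\qquad \A_{<L}=\{T\in\A:D(T)<L\}.$$
The condition $D(T)\le L$ is a system of non-strict linear inequalities on $l_T$. So
these sets are convex, and $\FS_{\le L}$ is closed. For a simplex $\Delta$ we put
$D(\Delta)=\inf_{T\in\Delta}D(T)$.

The first lemma is due to Francaviglia and Martino~\cite{FM1}. We include a short
proof.

\begin{Lem}[Well-ordering]\label{l:wo}
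The numbers $D(\Delta)$, for $\Delta$ invariant, form a well-ordered subset of $\R$.
\end{Lem}
\begin{proof}
Number the $s\le E$ orbits of edges of $\Delta$, and let $n(g)\in\N^s$ count how often
a fundamental domain of the axis of $g$ crosses each of them. For non-zero
$v\in\{0,1,2\}^s$, the set $W_v(\Delta)=\{n(\Phi g):n(g)=v\}$ is finite, since
$|\Phi g|_\Delta/|g|_\Delta$ is bounded. By (L2), the tree with edge lengths $x$ has
displacement
\begin{equation}\label{e:max}
\max_v\ \max_{w\in W_v(\Delta)}\frac{w\cdot x}{v\cdot x}.
\end{equation}
By the lemmas of Dickson and Higman~\cite{Hig}, any infinite sequence of invariant
simplices contains terms $\Delta_i,\Delta_j$, with $i<j$ and the same $s$, such that
for each $v$ every element of $W_v(\Delta_i)$ is coordinatewise at most some element
of $W_v(\Delta_j)$. Then $D(\Delta_i)\le D(\Delta_j)$.
\end{proof}

The next estimate does not depend on how short the edges of $T$ are.

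\begin{Lem}[Uniform growth]\label{l:growth}
Let $\Delta$ be invariant, $\nu>\lambda$ and $L\ge1$. There is $C$ such that
$\Lambda(T,\Phi^nT)\le C\nu^n$ for all $n\ge0$ and all $T\in\Delta$ with $D(T)\le L$.
\end{Lem}
\begin{proof}
Let $U\in\Delta$ have unit edge lengths, and let $T_0\in\OO$ collapse onto $U$. As
$T_0$ is bi-Lipschitz to a tree with displacement less than $\nu$, (L1) gives maps
$F_n:T_0\to U$ with $F_n(gx)=\Phi^n(g)F_n(x)$ and Lipschitz constant $O(\nu^n)$.

Lift a representative $v$ of each orbit of vertices of $U$ to $\tilde v\in T_0$. Send
$v$ to $F_n(\tilde v)$ if $v$ is free, and to the fixed point of $\Phi^n(G_v)$
otherwise. That fixed point is the midpoint of $[F_n(\tilde v),F_n(a\tilde v)]$, for
any chosen $1\neq a\in G_v$, so it is within $O(\nu^n)$ of $F_n(\tilde v)$. Extending
equivariantly, and linearly on edges, we get an $O(\nu^n)$-Lipschitz map $U\to U$
representing $\Phi^n$. Hence $|\Phi^ng|_\Delta\le C_1\nu^n|g|_\Delta$ for all $g$ and
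$n\geq0$.

Say that a set $A$ of orbits of edges {\em reaches} an orbit $e$ if there are $g$ with
axis in $A$ and $n\ge0$ such that the axis of $\Phi^ng$ crosses $e$. Fix such $g$ and
$n$ for each of the finitely many pairs $(A,e)$ of this kind. Let $T\in\Delta$ have
$D(T)\le L$, and let $r(A)$ be the largest length in $T$ of an edge of $A$. If $A$
reaches $e$, then the length of $e$ is at most
$$l_T(\Phi^ng)\le L^n|g|_\Delta\,r(A)\le C_2\,r(A),$$
with $C_2$ independent of $T$. Now let $g$ be any candidate of $T$, and let $A$ be the
set of orbits that its axis crosses. For every $n\geq0$,
$$l_T(\Phi^ng)\le|\Phi^ng|_\Delta\,C_2\,r(A)\le 2EC_1C_2\,\nu^n\,l_T(g).$$
The lemma follows from (L2).
\end{proof}

\begin{Lem}\label{l:meet}
Suppose that $D(X),D(X')\le L$. Then $\inf D\le L$ on the outer space whose set of
elliptic elements is $\Ell(X)\cap\Ell(X')$.
\end{Lem}
\begin{proof}
Let $f:X\to X$ and $f':X'\to X'$ be $L$-Lipschitz maps representing $\Phi$. Blow up
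$X$ along $X'$, and scale the inserted subtrees $X'_v$ by $\e$. We define a
representative of $\Phi$ on the resulting tree. On $X'_v$ use $f'$, followed by the
nearest point projection to $X'_{f(v)}$; this is $L$-Lipschitz. Send each free vertex
$v$ of $X$ to a preimage of $f(v)$, equivariantly, and extend linearly on the edges of
$X$. An edge of $X$ of length $l$ has an image of length at most $Ll+O(\e)$. Now let
$\e\to0$.
\end{proof}

\section{Folding in families}
In this section we interpolate between two trees $T\ge T'$ of the same outer space. We
need the construction to be PL in $(T,T')$, and to stay in a finite set of simplices
that depends only on the simplices of $T$ and $T'$.

\subsection{Choosing maps}
Call a map $f:VT\to T'$ {\em short} if it is equivariant and $d(fv,fw)\le d(v,w)$ for
every edge $[v,w]$. By (L1), short maps exist when $T\ge T'$.

\begin{Lem}\label{l:bounded}
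Let $\Delta,\Delta'$ be simplices of the same outer space. One can assign
equivariantly to each vertex $v$ of the tree underlying $\Delta$ a finite simplicial
subtree $H(v)$ of the tree underlying $\Delta'$, with the following property. Whenever
$T\in\Delta$, $T'\in\Delta'$ and $T\ge T'$, some short map has $f(v)\in H(v)$ for all
$v$.
\end{Lem}
\begin{proof}
Fix an equivariant map $f_0$ from vertices to vertices. Put $H_0(v)=\{f_0(v)\}$. If
$v$ is non-free, let $H_j(v)=H_0(v)$ for all $j$. If $v$ is free, let $H_{j+1}(v)$ be
the convex hull of $H_j(v)$ and of the $H_j(w)$, for $w$ adjacent to $v$. These are
finite trees. We claim that $H=H_{n+1}$ works, where $n$ is the number of orbits of
free vertices.

Take a short map $f_1$. The short maps $f$ with $f(v)\in[f_0(v),f_1(v)]$ for all $v$
form a compact set. Choose one that minimises the sum of the distances
$d(f(v),f_0(v))$ over orbit representatives. The {\em level} of $v$ is the least $j$
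with $f(v)\in H_j(v)$, and is $\infty$ if there is none. Non-free vertices have level
$0$, so some $j\in\{1,\dots,n+1\}$ is not a level. Call $v$ {\em far} if its level
exceeds $j$.

Move $f(v)$ towards $f_0(v)$ by the same small amount, for all far vertices $v$. This
is also the direction of the subtree $H_j(v)$. Let $w$ be adjacent to a far vertex
$v$. If $w$ is not far, then $f(w)\in H_{j-1}(w)\subseteq H_j(v)$, so $d(fv,fw)$
decreases. If $w$ is far, then $f(v)$ and $f(w)$ both move towards the point
$f_0(v)\in H_j(v)\cap H_j(w)$, so $d(fv,fw)$ does not increase. The new map is
therefore short. By minimality there are no far vertices, which proves the claim.
\end{proof}

To interpolate between short maps we use centres.

\begin{Lem}\label{l:centre}
Let $W$ be a finite set of points of a tree, let $\rho:W\to\R$, and put
$R(z)=\max_{w\in W}(d(z,w)-\rho(w))$. Then $R$ has a unique minimum point $c$. It lies
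in the convex hull of $W$, and
$$R(z)=R(c)+d(z,c),\qquad
R(c)=\max_{w,w'\in W}\tfrac12\big(d(w,w')-\rho(w)-\rho(w')\big).$$
If $R'$ is another such function, with minimum point $c'$, then
$d(c,c')\le\sup|R-R'|$.
\end{Lem}
\begin{proof}
Moving towards the hull of $W$ decreases $R$, so there is a minimum point $c$ in the
hull. Let $z\ne c$. The points $w$ that realise $R(c)$ cannot all lie in the direction
of $z$ from $c$. This gives the first formula, and uniqueness. The second formula
holds because balls in a tree that meet pairwise have a common point. For the last
claim, add the equalities $d(c,c')=R(c')-R(c)$ and $d(c,c')=R'(c)-R'(c')$.
\end{proof}

\subsection{Folding a short map}
Let $f:VT\to T'$ be short. For each edge $e=[v,w]$ of $T$, attach to $T'$ a new
segment, the {\em hair} of $e$, at the midpoint of $[fv,fw]$. Give it length
$\frac12(d(v,w)-d(fv,fw))$. The result is a $G$-tree $Y$ with trivial edge
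stabilisers, and with the same vertex groups and translation lengths as $T'$. Extend
$f$ to $h:T\to Y$ by sending the midpoint of $e$ to the tip of its hair. Then $h$ is
isometric on each half of each edge.

We apply Skora's deformation~\cite{Sk,GL1} to $h$, described as a smoothed Reeb graph
(compare~\cite{SMP}). For $t\ge0$ let
$$Z=\{(x,y)\in T\times Y: d(hx,y)\le t\}.$$
Let $S^+$ be obtained from $Z$ by collapsing each component of each fibre of $Z\to Y$
to a point.

Subdivide $T$ and $Y$ so that $h$ is simplicial. Then subdivide $Y$ again, at the
points whose distance from some vertex is exactly $t$. There are finitely many of
these in each edge, because only finitely many edge lengths occur. Over each open edge
of the new subdivision, the polyhedron $Z$ is a product. So $S^+$ is a metric graph,
and it maps to $Y$ isometrically on edges. Since we collapsed connected sets, every
edge path of $S^+$ lifts to $Z$, with prescribed endpoints, if we allow pauses at
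vertices. Also, $Z$ deformation retracts to the graph of $h$, so it is simply
connected. Hence $S^+$ is a tree.

The map $h$ factors equivariantly as $T\to S^+\to Y$. Thus $S^+$ has trivial edge
stabilisers and the same vertex groups as $T$. Its minimal subtree is contained in the
image of $T$, and so defines a point $S_t(f)\in\OO(T)$.

\begin{Lem}[Length formula]\label{l:length}
Let $g$ be hyperbolic and $n=2|g|_T$. List in order the vertices and the midpoints of
edges on the axis of $g$ as $(x_i)_{i\in\Z}$, so that $x_{i+n}=gx_i$. Put
$z_i=h(x_i)$ and $S=S_t(f)$. Then
\begin{equation}\label{e:length}
l_S(g)=\max\Big\{l_{T'}(g),\ \max_I\sum_{i\in I\cap[0,n)}\big(d(z_i,z_{i^+})-2t\big)\Big\},
\end{equation}
where $I$ ranges over the non-empty $n$-periodic subsets of $\Z$, and $i^+$ is the
successor of $i$ in $I$. Consequently $S_0(f)=T$, and for every $g\in G$,
\begin{equation}\label{e:loss}
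\min\{2t,\ l_T(g)-l_{T'}(g)\}\le l_T(g)-l_S(g)\le\min\{4t|g|_T,\ l_T(g)-l_{T'}(g)\}.
\end{equation}
\end{Lem}
\begin{proof}
A {\em shadow} is a sequence $(y_i)$ in $Y$ with $y_{i+n}=gy_i$ and $d(y_i,z_i)\le t$.
Its {\em length} is $\sum_{i=1}^nd(y_{i-1},y_i)$. The distance in a tree is convex. So
linear interpolation between the points $(x_i,y_i)$ gives a path in $Z$ from a point
to its $g$-translate. The image of this path in $S^+$ has the length of the shadow,
which is therefore at least $l_S(g)$.

Conversely, lift a fundamental domain of the axis of $g$ in $S^+$ to a path in $Z$
from a point to its $g$-translate, and extend it periodically. Its $T$-coordinate runs
from one end of the axis to the other. Let $y_i$ be its $Y$-coordinate at the last
time when the $T$-coordinate is $x_i$. This is a shadow of length at most $l_S(g)$.
Thus $l_S(g)$ is the minimal length of a shadow, and the triangle inequality gives
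$\ge$ in~\eqref{e:length}.

Take a shadow of minimal length. If the broken line through the $y_i$ is a geodesic,
its length is $l_{T'}(g)$. Otherwise, consider a maximal run $y_a=\dots=y_b$ at which
it backtracks, so that $y_{a-1}$ and $y_{b+1}$ lie in the same direction from $y_a$.
Pushing the run and its translates slightly in that direction would shorten the line.
So some $i\in[a,b]$ has $d(y_i,z_i)=t$, with $z_i$ not in that direction. Choose one
such $i$ in each backtracking run, periodically, and call the resulting set $I$.
Between $y_i$ and $y_{i^+}$ the broken line is a non-degenerate geodesic, and
$d(z_i,z_{i^+})=d(y_i,y_{i^+})+2t$. This proves~\eqref{e:length}.

Finally, $\sum_{i=1}^nd(z_{i-1},z_i)=l_T(g)$. So every $I$ contributes at most
$l_T(g)-2t$, and $I=\Z$ contributes $l_T(g)-2tn$. This gives~\eqref{e:loss}, which is
trivial for elliptic $g$.
\end{proof}

\subsection{Families of folds}
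\begin{Prop}\label{p:fold}
For any finite sets of simplices $\Sigma,\Sigma'$ there is a finite set of simplices
$\Sigma''$ with the following property. Let $(T_\xi)$ and $(T'_\xi)$ be PL families
over $K$, lying in $\Sigma$ and $\Sigma'$, with $T_\xi\ge T'_\xi$ and
$\OO(T_\xi)=\OO(T'_\xi)$ for all $\xi$. Then there are trees $S_{\xi,t}\in\OO(T_\xi)$,
for $t\ge0$, such that:
\begin{itemize}
\item they form a PL family lying in $\Sigma''$ over $K\times[0,t_0]$, for every
$t_0$;
\item $T_\xi$, $T'_\xi$ and $S_{\xi,t}$ satisfy~\eqref{e:loss}. In particular
$S_{\xi,0}=T_\xi$ and $T_\xi\ge S_{\xi,t}\ge T'_\xi$.
\end{itemize}
\end{Prop}
\begin{proof}
{\em The maps.} Triangulate $K$ so that both families are linear on simplices. At each
vertex $\xi_i$ choose a short map $f_i$ as in Lemma~\ref{l:bounded}. Let
$\xi=\sum a_i\xi_i$ with all $a_i>0$, and let $\Delta,\Delta'$ be the simplices of
$T_\xi,T'_\xi$. These trees collapse onto $T_{\xi_i}$ and $T'_{\xi_i}$, and we write
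$v_i,w_i$ for the images of vertices $v\in VT_\xi$ and $w\in VT'_\xi$. Put
$$\rho_v(w)=\sum_ia_i\,d\big(f_i(v_i),w_i\big),\qquad
R_v(z)=\sup_{w\in VT'_\xi}\big(d(z,w)-\rho_v(w)\big)\quad(z\in T'_\xi).$$

Choose equivariantly finite simplicial subtrees $A(v)\subset T'_\xi$ whose image in
each $T'_{\xi_i}$ contains $H(v_i)$. For non-free $v$, the vertex fixed by $G_v$ will
do. As there are finitely many pairs of faces, $A(v)$ can be chosen to depend only on
$\Delta$ and $\Delta'$. If $w'$ is the projection of $w$ to $A(v)$, then
$\rho_v(w)=\rho_v(w')+d(w',w)$. So the supremum defining $R_v$ is a maximum over the
vertices of $A(v)$, and Lemma~\ref{l:centre} applies. Let $f_\xi(v)\in A(v)$ be the
minimum point of $R_v$. The map $f_\xi$ is equivariant. It is short, because
$$|\rho_v-\rho_{v'}|\le\sum_ia_i\,d(v_i,v'_i)=d(v,v').$$
We set $S_{\xi,t}=S_t(f_\xi)$.

{\em Finiteness.} Fix $\Delta$ and $\Delta'$. Let $\sigma$ be a generic point of an
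edge of $S_{\xi,t}$, and let $y$ be its image in $Y$. The map $T_\xi\to S^+$ crosses
$\sigma$ at each preimage. Let $P$ be the set of edges of $T_\xi$ that contain an odd
number of preimages. Two vertices of $T_\xi$ have images separated by $\sigma$ exactly
when the segment between them contains an odd number of edges of $P$. So $P$
determines, up to scale, the length function of the one-edge splitting dual to
$\sigma$.

If $y$ is on the hair of $e$, then $P\subseteq\{e\}$. Otherwise, after translating
$\sigma$, we may assume that $y$ lies in one of finitely many fixed edges of $T'_\xi$.
For each $[v,w]\in P$, that edge belongs to the hull of $A(v)\cup A(w)$. Edge
stabilisers are trivial, so this confines $P$ to a fixed finite set of edges. Hence
only finitely many one-edge splittings occur, and they span finitely many simplices.
Letting $(\Delta,\Delta')$ range over $\Sigma\times\Sigma'$ defines $\Sigma''$.

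{\em Piecewise linearity.} Fix a closed simplex $\tau$ of $K$. We compute in the
simplicial trees that underlie $T_\xi$ and $T'_\xi$ for $\xi$ in the interior of
$\tau$. Their edge lengths are linear functions on $\tau$, which may vanish on
$\partial\tau$. The numbers $\rho_v(w)$ are linear on $\tau$ too, and on
$\partial\tau$ they give the functions $R_v$ already defined there. By
Lemma~\ref{l:centre}, $d(f_\xi(v),w)=R_v(w)-\min R_v$ is a PL function on $\tau$ for
each vertex $w$.

If $m$ is the midpoint of $[a,b]$, and $W$ is the vertex set of a finite subtree
containing $a$ and $b$, then
$$d(a,b)=\max_{w\in W}|d(a,w)-d(b,w)|,\qquad
d(m,w)=\max\{d(a,w),d(b,w)\}-\tfrac12d(a,b).$$
So the lengths of the hairs, and the distances $d(z_i,z_j)$ in~\eqref{e:length}, are PL
on $\tau$. The expression~\eqref{e:length} written for the interior of $\tau$ remains
correct on $\partial\tau$. Indeed, an edge of length zero only repeats a point $z_i$,
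and repeating a point in $I$ cannot increase the sum. If the whole axis is collapsed,
both sides vanish.

Therefore $l_{S_{\xi,t}}(g)$ is a PL function of $(\xi,t)$ for each $g$. The simplices
of $\Sigma''$ span a finite-dimensional subspace of $\R^G$, on which finitely many
translation lengths are coordinates. So the family is PL.
\end{proof}

As a first application we recover the contractibility of $\OO$, in the form that we
need.

\begin{Cor}\label{c:ambient}
If $P$ is a set of simplices of $\FS$ that contains all the simplices of $\OO$, then
$|P|$ is contractible.
\end{Cor}
\begin{proof}
For $X\in\FS\cup\{0\}$, let $\St(X)$ be the union of the simplices of $\OO$ whose
closure in $\R^G$ contains $X$. It is non-empty and convex, and $\St(0)=\OO$. By
Lemma~\ref{l:nerve} and Quillen's fibre lemma~\cite[Proposition 1.6]{Q}, it is enough
to show that each $\St(X)$ is weakly contractible.

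Let $(T_\xi)$ be a PL sphere in $\St(X)$. Choose $T_0\in\St(X)$, scaled so that
$T_0\ge T_\xi$ for all $\xi$. The sphere is linearly homotopic to $(X+\e T_\xi)$.
Apply Proposition~\ref{p:fold} to the constant family $X+\e T_0$ and the family
$X+\e T_\xi$. For $t$ large, \eqref{e:loss} shows that $S_{\xi,t}$ and $X+\e T_\xi$
give the same length to all candidates of $T_\xi$, for all $\xi$. By (L2), these two
trees are then equal.

So we have a null-homotopy through trees $S\in\OO$ with $X\le S\le X+\e T_0$. It lies
in a finite set of simplices that does not depend on $\e$. For $\e$ small, it misses
those whose closure does not contain $X$. It then takes place in $\St(X)$.
\end{proof}

\section{Decreasing the displacement}
The following is the main step. What matters is that $\delta$ depends only on $\mu$
and $\Sigma$. The family may come arbitrarily close to the faces at infinity, or
contain points of them.

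\begin{Thm}[Uniform descent]\label{t:descent}
Let $\mu>\lambda$ and let $\Sigma$ be a finite set of simplices. There is
$\delta\in(0,1)$ with the following property. Let $L\in[\mu,\mu+1]$, and let $(T_\xi)$
be a PL family lying in $\Sigma$ with $D(T_\xi)\le L$. Then there is a homotopy
$T_{\xi,s}\in\OO(T_\xi)$, for $s\in[0,1]$, with $T_{\xi,0}=T_\xi$ and
\begin{enumerate}[i)]
\item $L-D(T_{\xi,s})\ge\delta\,(L-D(T_\xi))$ for all $\xi$ and $s$;
\item $D(T_{\xi,1})\le(1-\delta)L$ for all $\xi$.
\end{enumerate}
\end{Thm}
\begin{proof}
{\em The constants.} By Lemma~\ref{l:growth}, with $\lambda<\nu<\mu$, there is $N\geq1$
such that
\begin{equation}\label{e:half}
\Lambda(T,\Phi^NT)\le\tfrac12\mu^N
\quad\text{for all $T$ in a simplex of $\Sigma$ with $D(T)\le\mu+1$.}
\end{equation}
Put $M=EN$ and $\Sigma_0=\Sigma$. For $j<M$, let $\Sigma_{j+1}$ be the set given by
Proposition~\ref{p:fold} for $\Sigma_j$ and $\Phi\Sigma_j$. Choose $B\ge1$ such that
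$|\Phi^ng|_\Delta\le B$ whenever $0\le n\le M$, the simplices
$\Delta,\Delta'\in\bigcup_j\Sigma_j$ lie in the same invariant outer space, and $g$ is
a candidate of $\Delta'$. Set
$$\kappa=4B(\mu+1)^M,\qquad\theta=\frac1{8M\kappa^4},\qquad
\delta=\min\{\theta^{E+1},(2\kappa^2)^{-M}\}.$$

{\em The homotopy.} Let $r_1(\xi)\ge\dots\ge r_E(\xi)$ be the lengths of the orbits of
edges of $T_\xi$, completed by zeros. These are PL functions of $\xi$. Divide the
indices $0\le j<M$ into $E$ blocks of size $N$, and put
$$t_j(\xi)=\theta^i\,r_i(\xi)\qquad\text{for }(i-1)N\le j<iN.$$
Let $T^0_\xi=T_\xi$. Suppose that $T^j_\xi$ is a PL family lying in $\Sigma_j$, with
$D(T^j_\xi)\le L$. Apply Proposition~\ref{p:fold} to $T^j_\xi\ge\Phi T^j_\xi/L$, and
put $T^{j+1}_\xi=S_{\xi,t_j(\xi)}$. Every tree $S=S_{\xi,t}$ satisfies
$\Phi S\le\Phi T^j_\xi\le LS$, so the construction can continue. The homotopy is the
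concatenation of the paths $S_{\xi,t}$, $0\le t\le t_j(\xi)$, for $j=0,\dots,M-1$.

From now on we fix $\xi$ and drop it from the notation. Let $g$ be a candidate of one
of the trees along the homotopy, and write $X[n]=L^{-n}l_X(\Phi^ng)$ for a tree $X$.
Let $S$ be obtained by folding $T=T^j$ for time $t$. Applying~\eqref{e:loss} to
$\Phi^ng$ gives, for $0\le n\le M$,
\begin{align}
&T[n]\ge S[n]\ge T[n+1],\label{e:a}\\
&T[n]-S[n]\le\kappa t,\label{e:b}\\
&T[n]-S[n]\ge\min\{t/\kappa,\ T[n]-T[n+1]\}.\label{e:c}
\end{align}

{\em Proof of i).} Write $D(T)=(1-\alpha)L$, and let $g$ be a candidate of $S$. Thus
$T[n+1]\le(1-\alpha)T[n]$. If $\kappa t\le\alpha T[0]/2$, then by~\eqref{e:a}
and~\eqref{e:b},
$$\frac{S[1]}{S[0]}\le\frac{1-\alpha}{1-\alpha/2}\le1-\frac\alpha2.$$
Otherwise $t/\kappa\ge\alpha T[1]/(2\kappa^2)$, and by~\eqref{e:a} and~\eqref{e:c},
$$\frac{S[1]}{S[0]}\le\frac{S[1]}{T[1]}\le1-\frac{\alpha}{2\kappa^2}.$$
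By (L2), $L-D(S)\ge(L-D(T))/(2\kappa^2)$. There are $M$ steps, so i) follows.

{\em Proof of ii).} Let $g$ be a candidate of $T^M$. Put $u_j(n)=T^j[n]$ and
$u=u_M(0)>0$. By (L2), it is enough to derive a contradiction from the assumption
\begin{equation}\label{e:assume}
u_M(1)\ge(1-\theta^{E+1})u.
\end{equation}
Call $q\in\{0,\dots,E\}$ {\em admissible} if
$$r_i\ge u/(2\kappa)\ \text{ for all }i\le q,\qquad
r_i\le2\kappa u\ \text{ for all }i>q.$$

We claim that $|u_0(qN)-u|\le u/4$ for every admissible $q$. The idea is that the
folds after the $q$th block are too small to affect $g$, while each earlier fold
shifts the index $n$ by one. Put $m=qN$ and
$$J=\big[(1-\theta^{q+1})u,\ (1+2M\kappa^2\theta^{q+1})u\big].$$
This interval contains $u$, and its length satisfies
$$|J|\le3M\kappa^2\theta^{q+1}u=\frac{3\theta^qu}{8\kappa^2}\le\frac u4.$$
For $j\ge m$ we have $t_j\le2\kappa\theta^{q+1}u$. So~\eqref{e:a}, \eqref{e:b}
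and~\eqref{e:assume} show that $u_m(0)$ and $u_m(1)$ lie in $J$. For $j<m$ we have
$$t_j/\kappa\ge\theta^qu/(2\kappa^2)>|J|.$$
Suppose that $j<m$, and that $u_{j+1}(n)$ and $u_{j+1}(n+1)$ lie in $J$, where
$n=m-j-1$. By~\eqref{e:a}, $u_j(n+1)$ is between these two numbers. So it lies in $J$,
and $u_j(n+1)-u_{j+1}(n+1)<t_j/\kappa$. Then~\eqref{e:c} and~\eqref{e:a} force
$u_j(n+2)=u_{j+1}(n+1)$. Thus $u_j(n+1)$ and $u_j(n+2)$ lie in $J$. By downward
induction on $j$ we get $u_0(m)\in J$, and the claim is proved.

An admissible $q$ exists: take the number of indices $i$ with $r_i\ge u$. Let $r_i$ be
the length of the longest edge of $T^0$ on the axis of $\Phi^{qN}g$. Then
$r_i\le L^{qN}u_0(qN)\le Br_i$, so the claim gives
$$u/(2\kappa)\le r_i\le2\kappa u.$$
Hence both $i-1$ and $i$ are admissible. Applying the claim to each of them,
$$\frac{u_0(iN)}{u_0((i-1)N)}\ge\frac{3/4}{5/4}>\frac12.$$
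This contradicts~\eqref{e:half}.
\end{proof}

\section{Sublevel sets}
\begin{Thm}\label{t:above}
Let $\Phi\in\Aut(G,\OO)$ and $L>\lambda_\Phi$. Then $\OO_{<L}$, $\OO_{\le L}$,
$\FS_{<L}$ and $\FS_{\le L}$ are contractible.
\end{Thm}
\begin{proof}
Let $\A$ be $\OO$ or $\FS$. Write $Q_{<c}$ and $Q_{\le c}$ for the posets of simplices
$\Delta\subset\A$ with $D(\Delta)<c$ and with $D(\Delta)\le c$. Thus
$Q_{<c}=Q(\A_{<c})$, and $Q_{<L}$ is non-empty.

Let $\sigma$ be a simplicial map from a triangulated sphere to $|Q_{<L}|$. The poset
$Q_{<\infty}$ contains all simplices of $\OO$. So by Corollary~\ref{c:ambient},
$\sigma$ is null-homotopic in a finite subcomplex of $|Q_{<\infty}|$. By
Lemma~\ref{l:wo}, among the numbers $D(\Delta)$ there is a least one, $\mu$, such that
$\sigma$ is null-homotopic in $|Q_{\le\mu}|$. We must show that $\mu<L$. Suppose that
$\mu\ge L$.

Extend $\sigma$ to a simplicial map from a triangulated ball to $|Q_{\le\mu}|$. Let
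$\Sigma$ be the finite set of vertices of its image, and let $\delta$ be given by
Theorem~\ref{t:descent} for $\mu$ and $\Sigma$. Choose $L_0<L$ such that
$D(\Delta)<L_0$ for every vertex $\Delta$ of the image of $\sigma$. Then choose
$\e\in(0,1)$ such that
$$(1-\delta)(\mu+\e)<\mu,\qquad\e<\delta(\mu-L_0).$$
For $\Delta\in\Sigma$ pick $a_\Delta\in\Delta$ with $D(a_\Delta)\le\mu+\e$, and with
$D(a_\Delta)\le L_0$ if $\Delta$ is in the image of $\sigma$. Extending linearly, we
get a PL family over the ball, lying in $\Sigma$. It has $D\le\mu+\e$ everywhere, and
$D\le L_0$ on the boundary sphere.

Apply Theorem~\ref{t:descent} at level $\mu+\e$. The homotopy stays in $\A$. By ii) it
ends with a ball in $\A_{<\mu}$. By i), the boundary sphere satisfies
$$D\le\mu+\e-\delta(\mu-L_0)<\mu$$
at all times. So the original sphere is null-homotopic in $\A_{<\mu}$. By
Lemma~\ref{l:nerve}, $\sigma$ is null-homotopic in $|Q_{<\mu}|$, hence in a finite
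subcomplex of it. This contradicts the choice of $\mu$. Therefore $|Q_{<L}|$ and
$\A_{<L}$ are contractible.

Finally, any sphere in $\A_{\le L}$ is homotopic there to a PL family.
Theorem~\ref{t:descent}, with $\mu=L$, pushes it inside $\A_{\le L}$ into the
contractible set $\A_{<L}$. By Lemma~\ref{l:nerve}, $\A_{\le L}$ is contractible.
\end{proof}

In the free splitting complex we can treat every level.

\begin{Thm}\label{t:all}
Let $\Phi\in\Aut(G,\OO)$. For every $L\in\R$, the set $\FS_{\le L}$ is empty or
contractible. It is non-empty if $L\ge\lambda_\Phi$.
\end{Thm}
\begin{proof}
The case $L>\lambda$ is Theorem~\ref{t:above}. Consider $L=\lambda$, and use the
notation of the previous proof with $\A=\FS$. By Lemma~\ref{l:wo} there is
$c>\lambda$ with $Q_{<c}=Q_{\le\lambda}$. So $|Q_{\le\lambda}|$ is contractible.

Let $\Delta\in Q_{\le\lambda}$. A minimising sequence of co-volume one trees in
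$\Delta$ has a limit point $X\in\overline\Delta$, and $\Phi X\le\lambda X$. So
$\overline\Delta$ meets $\FS_{\le\lambda}$. By convexity, there is a largest simplex
$\Delta^\flat\subseteq\overline\Delta$ that meets it. The map
$\Delta\mapsto\Delta^\flat$ preserves the order, satisfies $\Delta^\flat\le\Delta$,
and retracts $Q_{\le\lambda}$ onto $Q(\FS_{\le\lambda})$. It is therefore a homotopy
equivalence~\cite[1.3]{Q}. By Lemma~\ref{l:nerve}, $\FS_{\le\lambda}$ is non-empty and
contractible.

Now let $L$ be any number with $\FS_{\le L}\ne\emptyset$. Among the invariant outer
spaces in $\FS$ on which $\inf D\le L$, let $\OO'$ have the largest dimension. Take
$X\in\FS_{\le L}$ and $X'\in\OO'$. Apply Lemma~\ref{l:meet} to $X$ and to a minimising
sequence in $\OO'$. It shows that $\inf D\le L$ on the outer space with elliptic set
$\Ell(X)\cap\Ell(X')$. By~\eqref{e:dim} and the choice of $\OO'$, this outer space is
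$\OO'$. So $\Ell(X')\subseteq\Ell(X)$, which means that $X$ belongs to the free
splitting complex $\overline{\OO'}\subseteq\FS$ of the decomposition defining $\OO'$.

Thus $\FS_{\le L}=\overline{\OO'}_{\le L}$. We have $\Phi\in\Aut(G,\OO')$, and $L$ is
at least the infimal displacement of $\Phi$ on $\OO'$. The cases already proved,
applied to $\OO'$, show that this set is contractible.
\end{proof}

\section{Train tracks}
We follow the definitions of~\cite{FM}. The automorphism $\Phi$ is {\em irreducible}
if no representative $f:T\to T$, with $T\in\OO$, preserves a proper $G$-invariant
subgraph that contains the axis of a hyperbolic element. The set $TT(\Phi)$ consists
of the trees of $\OO$ that admit an optimal train track map representing $\Phi$. Such
maps need not send vertices to vertices. By~\cite[Theorem 8.19]{FM}, an irreducible
$\Phi$ has $TT(\Phi)=\M(\Phi)=\OO_{\le\lambda}$.

\begin{Thm}\label{t:tt}
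If $\Phi\in\Aut(G,\OO)$ is irreducible, then $TT(\Phi)=\M(\Phi)$ is contractible.
\end{Thm}
\begin{proof}
By Theorem~\ref{t:all}, it is enough to check that no $X\in\FS\setminus\OO$ is
invariant. Suppose that $X$ is invariant. Let $T\in\OO$ collapse onto $X$, and let
$W\subset T$ be the preimage of $VX$. This is a proper $G$-invariant subgraph, and it
contains an axis.

The automorphism $\Phi$ permutes the non-trivial stabilisers of the components of $W$.
So we can define a representative $f$ on $VT$ as follows. Send the vertices of a
component with stabiliser $H\neq1$ into the component with stabiliser $\Phi(H)$,
equivariantly. Send all vertices of a component with trivial stabiliser to a single
vertex. Extending linearly on edges gives $f(W)\subseteq W$, which contradicts
irreducibility.
\end{proof}

\begin{Cor}\label{c:line}
Let $\Phi$ be irreducible with $\lambda_\Phi>1$, and let $\M_1$ be the set of train
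tracks of co-volume one. Then $\M_1/\langle\Phi\rangle$ is a finite complex homotopy
equivalent to a circle, and $\M_1$ is properly homotopy equivalent to $\R$.
\end{Cor}
\begin{proof}
We have $\M(\Phi)=\FS_{\le\lambda}$. So by~\eqref{e:max}, the sets
$\M_1\cap\overline\Delta$, for $\Delta\in Q(\M(\Phi))$, are compact convex polyhedra.
They make $\M_1$ a polyhedral complex, whose cells are permuted by $\Phi$.

No non-trivial power of $\Phi$ preserves a simplex of $\OO$. Otherwise some positive
power would fix a tree, whereas $\lambda_{\Phi^n}=\lambda_\Phi^n>1$ for $n\geq1$
by~\cite[Lemma 8.21]{FM}. By the co-compactness theorem of~\cite{FMS}, $\M_1$ meets
only finitely many $\langle\Phi\rangle$-orbits of simplices. By Theorem~\ref{t:tt},
the quotient is then a finite aspherical complex with fundamental group $\Z$. A
homotopy equivalence between it and the circle lifts to a proper homotopy equivalence
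of the universal covers.
\end{proof}

\begin{Rem}\label{r:open}
Suppose that $\Phi$ is reducible. Then $\M(\Phi)=\OO_{\le\lambda}$ may be empty, and we
have not proved that it is contractible whenever it is non-empty. For $\lambda=1$ it
is a fixed point set, and for finitely generated $G$ this case is covered
by~\cite[Section 8]{GL2}. The difficulty is that a simplex $\Delta\subset\OO$ with
$D(\Delta)=\lambda$ may attain its infimum only at infinity.

Two substitutes for $\M(\Phi)$ are always non-empty and contractible. One is
$\FS_{\le\lambda}$. The other is the union of the simplices $\Delta\subset\OO$ with
$D(\Delta)=\lambda$. Indeed, this union is convex, and by Lemma~\ref{l:wo} it meets the
same simplices as $\OO_{<c}$ for some $c>\lambda$. So Lemma~\ref{l:nerve} and
Theorem~\ref{t:above} apply.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{Bes} M. Bestvina, \emph{A Bers-like proof of the existence of train tracks
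for free group automorphisms}, Fund. Math. 214 (2011).

\bibitem{BH} M. Bestvina and M. Handel, \emph{Train tracks and automorphisms of free
groups}, Ann. of Math. 135 (1992).

\bibitem{BG} B. Br\"uck and R. Gupta, \emph{Homotopy type of the complex of free
factors of a free group}, arXiv:1810.09380.

\bibitem{CM} M. Culler and J. W. Morgan, \emph{Group actions on $\R$-trees}, Proc.
London Math. Soc. 55 (1987).

\bibitem{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of
free groups}, Invent. Math. 84 (1986).

\bibitem{SMP} V. de Silva, E. Munch and A. Patel, \emph{Categorified Reeb graphs},
Discrete Comput. Geom. 55 (2016).

\bibitem{FM} S. Francaviglia and A. Martino, \emph{Stretching factors, metrics and
train tracks for free products}, Illinois J. Math. 59 (2015); arXiv:1312.4172.

\bibitem{FM1} S. Francaviglia and A. Martino, \emph{Displacements of automorphisms of
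free groups I: Displacement functions, minpoints and train tracks}, Trans. Amer. Math.
Soc. 374 (2021), 3215--3264.

\bibitem{FM2} S. Francaviglia and A. Martino, \emph{Displacements of automorphisms of
free groups II: Connectivity of level sets and decision problems}, Trans. Amer. Math.
Soc. 375 (2022), 2511--2551.

\bibitem{FMS} S. Francaviglia, A. Martino and D. Syrigos, \emph{On the action of
relatively irreducible automorphisms on their train tracks}, Ann. Inst. Fourier
(2026); arXiv:2108.01680.

\bibitem{GL1} V. Guirardel and G. Levitt, \emph{The outer space of a free product},
Proc. London Math. Soc. 94 (2007).

\bibitem{GL2} V. Guirardel and G. Levitt, \emph{Deformation spaces of trees}, Groups
Geom. Dyn. 1 (2007).

\bibitem{HM} M. Handel and L. Mosher, \emph{Axes in outer space}, Mem. Amer. Math.
Soc. 213 (2011).

\bibitem{Hat} A. Hatcher, \emph{Homological stability for automorphism groups of free
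groups}, Comment. Math. Helv. 70 (1995).

\bibitem{Hig} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc.
London Math. Soc. 2 (1952).

\bibitem{KV} S. Krsti\'c and K. Vogtmann, \emph{Equivariant outer space and
automorphisms of free-by-finite groups}, Comment. Math. Helv. 68 (1993).

\bibitem{Los} J. Los, \emph{On the conjugacy problem for automorphisms of free
groups}, Topology 35 (1996).

\bibitem{LL} J. Los and M. Lustig, \emph{The set of train track representatives of an
irreducible free group automorphism is contractible}, preprint (2004), as described
in~\cite[Section 1.3]{HM}.

\bibitem{Q} D. Quillen, \emph{Homotopy properties of the poset of nontrivial
$p$-subgroups of a group}, Adv. Math. 28 (1978).

\bibitem{Sk} R. Skora, \emph{Deformations of length functions in groups}, unpublished
preprint.

\bibitem{V} K. Vogtmann, \emph{Automorphisms of free groups and outer space}, Geom.
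Dedicata 94 (2002).

\bibitem{W} T. White, \emph{Fixed points of finite groups of free group
automorphisms}, Proc. Amer. Math. Soc. 118 (1993).
\end{thebibliography}

\end{document}
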